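# A short proof of the limit law for the most favorite point of random walk on a regular tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biskup and Louidor proved that, for random walk on a regular tree started at a leaf and stopped at the root, the centered and scaled maximal local time on the leaves converges to a randomly shifted Gumbel law. We give a short self-contained proof, including the identification of the shift. After a change of variables, the recursion for the tail of the maximum becomes the heat equation on a half-line with a summable source. The required asymptotics then follows by dominated convergence.

## 1. Introduction

Fix $b\ge2$. Let $\mathbb T_n$ be the rooted $b$-ary tree of depth $n$, with root $\varrho$ and set of leaves $\mathbb L_n$. Let $P^x$ be the law of the continuous-time random walk on $\mathbb T_n$ that starts at $x$ and has unit jump rate across each edge. Write $\ell(x)$ for the time spent at $x$ before the walk hits $\varrho$. For the walk started at $\varrho$, write $L_t(x)$ for the time spent at $x$ when the time spent at $\varrho$ reaches $t$. Put
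$$\gamma=\sqrt{\log b},\qquad \beta=2\gamma,\qquad m_n=\gamma n-\gamma^{-1}\log n,$$
and, for $f:\mathbb L_n\to[0,\infty)$,
$$Z_n[f]=b^{-2n}\sum_{x\in\mathbb L_n}\bigl(\gamma n-\sqrt{f(x)}\bigr)^+f(x)^{1/4}e^{\beta\sqrt{f(x)}}.$$

**Theorem 1.** There is an almost surely positive and finite random variable $\mathcal Z$ such that, for all $x_n\in\mathbb L_n$ and $u\in\mathbb R$,
$$P^{x_n}\Bigl(\max_{\mathbb L_n}\sqrt\ell\le m_n+u\Bigr)\longrightarrow E\exp(-\mathcal Ze^{-\beta u}).$$
In particular, $n^{-1}(\max_{\mathbb L_n}\ell-n^2\log b+2n\log n)$ converges in law to $\log\mathcal Z$ plus an independent standard Gumbel variable. Moreover, $\mathcal Z$ is the limit in law of $C_\star Z_n[\ell]$, where $C_\star\in(0,\infty)$ depends only on $b$.

**Theorem 2.** For each $t>0$, $Z_n[L_t]$ converges in law to a finite random variable $Z(t)\ge0$, and
$$P^\varrho\Bigl(\max_{\mathbb L_n}L_t>0\Bigr)\longrightarrow P(Z(t)>0)\in(0,1).$$
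With the same $C_\star$, for all $u\in\mathbb R$,
$$P^{\varrho}\Bigl(\max_{\mathbb L_n}\sqrt{L_t}\le m_n+u\Bigr)\longrightarrow E\exp\bigl(-C_\star Z(t)e^{-\beta u}\bigr).$$

### Previous work

Both theorems are due to Biskup and Louidor [5, Theorems 1.1, 1.2 and 1.5(3)]. Earlier, Abe [1] proved a limit law for $L_t$ with $t\ge cn\log n$. Abe and Biskup [2] later obtained the full extremal process, building on the tail asymptotics of [5].

To my knowledge, the proof in [5] is the only one available. It follows the strategy developed for branching random walk [3, 6]. It first proves tightness of the maximum, uniformly in $t$, starting from Abe's tail bounds. It then derives sharp tail asymptotics from ballot theorems for Brownian bridges with curved barriers and random decorations, adapted from [7].

### What is new

The contribution is the proof. It needs no prior tightness or tail estimate, no sharp ballot theorem, no isomorphism theorem and no result on branching random walk. All its inputs are textbook facts.

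The main simplification is to condition on generation $k\approx n^{9/10}$ instead of a fixed generation. The relevant vertices then lie about $\sqrt k$ below the line $\gamma k$, so the tail asymptotics may carry an error that is a small power of $n$. One crude bound, Lemma 3, is enough to prove such an asymptotics (Section 5).

The same lemma shows that $Z_n[L_t]$ converges almost surely in the natural coupling (Section 4), whereas [5] proves convergence in law. I do not revisit the complementary results of [5], such as those for $t\to\infty$.

### Credit for ideas

Three ideas come from the work of Hamel, Nolen, Roquejoffre and Ryzhik on the Fisher–KPP equation [9, 11]:

- comparing with the Dirichlet heat equation;
- getting the boundary condition from the trivial bound on the solution;
- looking at a polynomial distance ahead of the front.

Conditioning on an early generation goes back to Lalley and Sellke [10]. Section 4 uses a truncated derivative martingale, as in [4], and the supermartingale argument of Robbins and Siegmund [12].

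Throughout, $C$ denotes a finite constant that may change from line to line and depends only on $b$, unless indicated otherwise. Note that $\gamma>3/4$ and $\beta>1$.

## 2. The local time as a branching Markov chain

We recall a standard description (cf. [8, Lemma 2.6]). Attach an independent rate-one Poisson process to each oriented edge $(x,x')$ of the infinite $b$-ary tree. The walk on $\mathbb T_n$ jumps from $x$ to $x'\in\mathbb T_n$ whenever its local time at $x$ reaches a point of this process.

Let $x'$ be a child of $x$. When the walk is back at the root, it has crossed this edge equally often in both directions, and its last jump from $x'$, if any, was to $x$. Let $N$ be the number of points of the process $(x,x')$ in $[0,L_t(x)]$. Then $L_t(x')$ is the $N$-th point of the process $(x',x)$, or $0$ if $N=0$.

This recursion does not involve $n$. Hence $R_x=\sqrt{L_t(x)}$ is a branching Markov chain on the infinite tree, absorbed at $0$. Given $R_x=r$, the squared values at the children of $x$ are independent, and each is a sum of a Poisson$(r^2)$ number of independent standard exponentials.

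Write $P_r$ for the law of this chain with $R_\varrho=r>0$. Let $|x|$ be the generation of $x$, and let $x_0,\dots,x_{|x|}$ be the path from $\varrho$ to $x$. Put
$$\mathcal F_k=\sigma(R_x:|x|\le k),\qquad M_k=\max_{|x|=k}R_x,\qquad H_k=\{M_k>0\}.$$

Summing over the Poisson variable, the transition density on $(0,\infty)$ is
$$q(r,s)=2re^{-r^2-s^2}I_1(2rs),$$
where $I_1(z)=\frac z\pi\int_{-1}^1\sqrt{1-v^2}\,e^{zv}dv$ is the modified Bessel function. Let $\varphi(y)=\pi^{-1/2}e^{-y^2}$. Substituting $v=1-a/z$ gives
$$q(r,s)=\sqrt{r/s}\;\varphi(s-r)\,\theta(r,s),\qquad \theta(r,s)=\frac2{\sqrt\pi}\int_0^\infty\sqrt{\Bigl(1-\frac a{4rs}\Bigr)^+}\,\sqrt a\,e^{-a}da.$$
Since $\frac2{\sqrt\pi}\sqrt a\,e^{-a}$ is a probability density with mean $3/2$,
$$1-\frac3{8rs}\le\theta(r,s)\le1\qquad(r,s>0).\tag{1}$$
Set $\theta(r,s)=0$ if $r\le0$ or $s\le0$.

Because $b=e^{\gamma^2}$, whenever $r,s>0$ and $s-r=\gamma+y-z$ we have
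$$b\,q(r,s)\,\sqrt s\,e^{-\beta z}=\sqrt r\,e^{-\beta y}\,\varphi(y-z)\,\theta(r,s).\tag{2}$$
So, after reweighting, one generation is one centered Gaussian step, killed with probability $1-\theta$.

## 3. A heat kernel lemma

Let $Gf=\varphi*f$. Then $G^i$ is convolution with $\varphi_i(y)=(\pi i)^{-1/2}e^{-y^2/i}$.

Let $D$ be the corresponding operator on $[0,\infty)$ for Brownian motion killed at $0$. By the reflection principle, $D^if(y)=\int_0^\infty D_i(y,z)f(z)\,dz$ for $i\ge1$, where
$$D_i(y,z)=\varphi_i(y-z)-\varphi_i(y+z)=\varphi_i(y-z)\bigl(1-e^{-4yz/i}\bigr).\tag{3}$$
This kernel is symmetric. From (3) and $\|\varphi_i'\|_\infty\le C/i$,
$$D_i(y,z)\le C\min\Bigl(\frac{yz}{i^{3/2}},\frac zi\Bigr),\qquad\int_0^\infty D_i(y,z)\,z\,dz=y.\tag{4}$$
For $f\ge0$ on $\mathbb R$ and $y\ge0$,
$$0\le Gf(y)-Df(y)=\int_{\mathbb R}\varphi(y+|z|)f(z)\,dz\le e^{-y^2}Gf(0).\tag{5}$$

**Lemma 3.** Let $j\ge1$, and let $f_0,\dots,f_{j-1}:\mathbb R\to[0,\infty)$ satisfy
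$$f_i\le Gf_{i-1}\ \ (i\ge1),\qquad f_i(y)\le B(i+1)e^y,\qquad\int(1+y^+)f_0(y)\,dy\le B.$$
Then $Gf_{j-1}(y)\le CBj^{-7/5}(1+y^+)$ for all $y\in\mathbb R$.

*Proof.* Put $A=4\log(j+1)$ and $F_i(y)=f_i(y-A)$. For $y\le0$ and $i<j$, the second hypothesis gives
$$GF_i(y)\le2Bje^{-A}\le 2Bj^{-3}.$$
By (5), $GF_i\le DF_i+2Bj^{-3}$ on $[0,\infty)$. Iterating this, with $F_i\le GF_{i-1}$ and $D1\le1$, and then using (4), we get for $y\ge0$
$$GF_{j-1}(y)\le D^jF_0(y)+2Bj^{-2}\le CBA\,y\,j^{-3/2}+2Bj^{-2}.$$
Shifting back, $Gf_{j-1}(y)\le CBA^2j^{-3/2}(1+y^+)$ on all of $\mathbb R$. Finally, $A^2\le Cj^{1/10}$. ∎

## 4. The random shift

Define
$$V_x=\gamma|x|-R_x,\qquad\omega_x=\sqrt{R_x}\,e^{-\beta V_x},\qquad W_k=\sum_{|x|=k}\omega_x,\qquad Z_k=\sum_{|x|=k}\omega_xV_x^+.$$
Under $P_{\sqrt t}$, $Z_k$ is exactly $Z_k[L_t]$. By (2), for $f\ge0$,
$$E_r\Bigl[\sum_{|x|=k+1}\omega_xf(V_x)\Bigm|\mathcal F_k\Bigr]\le\sum_{|x|=k}\omega_x\,Gf(V_x).\tag{6}$$
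Let $S$ be a random walk with step density $\varphi$ and $S_0=-r$. Iterating (2) gives, for $F\ge0$,
$$E_r\sum_{|x|=k}\omega_xF(V_{x_0},\dots,V_{x_k})=\omega_\varrho\,E\Bigl[F(S_0,\dots,S_k)\prod_{j=0}^{k-1}\theta\bigl(\gamma j-S_j,\ \gamma(j+1)-S_{j+1}\bigr)\Bigr].\tag{7}$$

**Lemma 4.** Under $P_r$, $Z_k$ converges almost surely to a finite limit $Z$, and $k^{1/3}W_k\to0$ in probability.

*Proof.* By (6), $W_k$ is a nonnegative supermartingale, so $\sup_kW_k<\infty$ almost surely. If $V_x\le-1$, then $R_x\ge1$ and so $e^{-\beta V_x}\le W_{|x|}$. Hence the events $\Omega_A=\{\inf_xV_x\ge-A\}$ increase, as $A\to\infty$, to an event of full probability.

Let $f_i$ be the density of $S_{i+1}$ on the event $\{S_1,\dots,S_{i+1}\ge-A\}$. Since $f_i\le1_{[-A,\infty)}$, Lemma 3 applies. Together with (7) it gives, for $h\ge0$ and $k\ge1$,
$$E_r\Bigl[1_{\Omega_A}\sum_{|x|=k}\omega_xh(V_x)\Bigr]\le C_{A,r}\,k^{-7/5}\int_{-A}^\infty(1+y^+)h(y)\,dy.\tag{8}$$
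In particular, $\Delta_k=\sum_{|x|=k}\omega_xe^{-V_x^2}$ is almost surely summable.

Next,
$$\int\varphi(y-z)z^+dz-y^+=\int_0^\infty z\,\varphi(z+|y|)\,dz\le e^{-y^2}.$$
So by (6), $Z_k-\sum_{j<k}\Delta_j$ is a supermartingale. When stopped at the first $k$ with $\sum_{j\le k}\Delta_j>N$, it is bounded below by $-N$ and therefore converges. Since $N$ is arbitrary, $Z_k$ converges almost surely to a finite limit.

Finally,
$$W_k\le k^{-1/2}Z_k+\sum_{|x|=k}\omega_x1\{V_x\le\sqrt k\}.$$
By (8), the last sum has expectation $O(k^{-2/5})$ on $\Omega_A$. ∎

**Lemma 5.** $P_r$-almost surely, $\{Z>0\}=\bigcap_kH_k$. This event has probability in $(0,1)$.

*Proof.* We first find $K,c>0$ such that $P_r(Z>0)\ge c$ for all $r\ge K$.

Let $Q$ be the Markov chain with $Q_0=1$ and transition density $D_1(y,z)z/y$. This is a three-dimensional Bessel process at discrete times, that is, the modulus of a Gaussian random walk in $\mathbb R^3$. Thus $Q_j/j\to0$ almost surely, and $P(Q_j\le j^{1/8})\le Cj^{3/8-3/2}$ is summable. By Borel–Cantelli there is $K\ge1$ such that, with probability at least $1/2$,
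$$Q_j\in\Lambda_j:=(0,\infty)\cap[\,j^{1/8}-K,\ K+j/2\,]\quad\text{for all }j\ge0.$$

Let $r\ge K$ and $U_x=V_x+r+1$, so that $U_\varrho=1$. For $|x|=k$ define
$$Y(x)=\frac{\omega_x}{\omega_\varrho}\,U_x\prod_{j=1}^k\bigl(1-e^{-4U_{x_{j-1}}U_{x_j}}\bigr)1\{U_{x_j}\in\Lambda_j\},\qquad Y_k=\sum_{|x|=k}Y(x).$$
By (2)–(4), $Y_k$ is a nonnegative supermartingale with $Y_0=1$.

If $|x|=k$ and $U_x\in\Lambda_k$, then $R_x=r+1+\gamma k-U_x$ lies in $[1+k/4,\ r(2+\gamma k)]$. By (3), the weight in $Y(x)$ turns the walk $S+r+1$ in (7) into the chain $Q$. So (1) gives
$$E_rY_k\ge\frac12\prod_{j\ge0}\Bigl(1-\frac3{8(1+j/4)^2}\Bigr)=:c_1>0.$$
Also, each term of $Y_k$ is at most
$$\delta_k=\sqrt{2+\gamma k}\,(K+k)\,e^{-\beta(k^{1/8}-K-1)}.$$
The terms of $Y_{k+1}$ are independent given $\mathcal F_k$, so
$$E_r[Y_{k+1}^2\mid\mathcal F_k]\le Y_k^2+\delta_{k+1}Y_k.$$
Hence $E_rY_k^2\le1+\sum_j\delta_j=:c_2<\infty$. It follows that $Y_k$ converges almost surely and in $L^1$. By Cauchy–Schwarz, its limit is positive with probability at least $c:=c_1^2/c_2$. Since $\omega_\varrho Y_k\le Z_k+(r+1)W_k$, Lemma 4 gives $P_r(Z>0)\ge c$.

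Now let $r>0$ be arbitrary. If $Z^{(x)}$ denotes the limit for the subtree rooted at $x$, then $Z\ge b^{-2|x|}Z^{(x)}$. Let $\mathcal G_k$ be generated by $\mathcal F_{k-1}$ and the set $\{x:|x|=k,\ R_x>0\}$. Given $\mathcal G_k$, each positive $R_x^2$ in generation $k$ stochastically dominates a standard exponential. Therefore
$$P_r(Z>0\mid\mathcal G_k)\ge c\,e^{-K^2}1_{H_k}.$$
By Lévy's zero–one law, $Z>0$ almost surely on $\bigcap_kH_k$. Clearly $Z=0$ off this event. The case $k=1$ shows $P_r(Z>0)>0$, and $P_r(H_1)=1-e^{-br^2}<1$. ∎

## 5. The tail of the maximum

Fix $u\in\mathbb R$ and put
$$m=m_n+u,\qquad k=\lfloor n^{9/10}\rfloor,\qquad J=n-k.$$
For $0\le j\le J$ let
$$p_j(r)=P_r(M_j>m),\qquad r_j(y)=m-\gamma j-y,\qquad\sigma_j(y)=\sqrt{r_j(y)^+/m}\;e^{-\beta y},$$
with $p_j(0)=0$. We take $n$ so large that $r_j(0)\ge k/2\ge1$ for all $j\le J$. Define $w_j$ by
$$p_j(r_j(y))=\sigma_j(y)\,w_j(y)\quad\text{if }r_j(y)>0,\tag{9}$$
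and $w_j(y)=0$ otherwise. All these functions depend on $n$.

**Proposition 6.** There are $\alpha\in(0,\infty)$, depending only on $b$, and $\varepsilon_n\to0$ such that, for large $n$,
$$\Bigl|\,n^{3/2}w_J(y)-\frac{4\alpha}{\sqrt\pi}\,y^+\Bigr|\le\varepsilon_ny^++Cn^{1/5}\qquad\text{for all }y\le n^{0.49}.$$

*Proof.* **Step 1: the recursion.** The branching property gives
$$p_j(r)=1-\Bigl(1-\int_0^\infty q(r,s)p_{j-1}(s)\,ds\Bigr)^b.$$
Write $1-(1-s/b)^b=s\,g(s)$, where $g(s)=\frac1b\sum_{i=0}^{b-1}(1-s/b)^i$. On $[0,b]$,
$$\max(1/b,\,1-s)\le g(s)\le1.$$
By (2), the recursion becomes
$$w_j=g(\sigma_jv_j)\,v_j,\qquad v_j(y)=\int\varphi(y-z)\,\theta\bigl(r_j(y),r_{j-1}(z)\bigr)\,w_{j-1}(z)\,dz.\tag{10}$$
Here $\sigma_jv_j\in[0,b]$, since it is $b$ times a probability. In particular, $w_j\le v_j\le Gw_{j-1}$.

**Step 2: a priori bounds.** We have
$$w_0(y)=\sqrt{m/(m-y)}\,e^{\beta y}1_{\{y<0\}}\le e^y1_{\{y<0\}}.$$
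Hence, for $1\le j\le J$,
$$w_j(y)\le v_j(y)\le G^jw_0(y)\le j^{-1/2}e^{-(y^+)^2/j}\le1.\tag{11}$$
For $y\le0$, the trivial bound $p_j\le1$ gives
$$w_j(y)\le\sqrt{m/r_j(0)}\,e^{\beta y}\le\sqrt{1+\gamma j}\;e^y.$$
So Lemma 3 applies with $B=1+\gamma$ and yields
$$Gw_{j-1}(y)\le Cj^{-7/5}(1+y^+)\qquad(1\le j\le J,\ y\in\mathbb R).\tag{12}$$
This already proves the proposition for $y\le0$.

**Step 3: a heat equation with a summable source.** On $[0,\infty)$ write
$$w_j=Dw_{j-1}+\xi_j-\lambda_j,\tag{13}$$
where
$$\xi_j=(Gw_{j-1}-Dw_{j-1})-(v_j-w_j),\qquad\lambda_j=Gw_{j-1}-v_j.$$
For $y\ge0$ we have $0\le v_j-w_j\le\sigma_jv_j^2\le e^{-\beta y}Gw_{j-1}$. With (5) and (12), this gives
$$|\xi_j(y)|\le Cj^{-7/5}e^{-y}\qquad(y\ge0).\tag{14}$$

The function $\lambda_j$ is the integral in (10) with $1-\theta$ in place of $\theta$. If $y,z\le k/4$, both arguments of $\theta$ are at least $k/4$, so $1-\theta\le6k^{-2}$ by (1). If $y>k/4$ or $z>k/4$, we use the Gaussian bound in (11) instead. Thus, on all of $\mathbb R$,
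$$0\le\lambda_j\le6k^{-2}G^jw_0+e^{-k^2/(16n)}.$$
Since $D\le G$ and $G^Jw_0\le J^{-1/2}$,
$$\sum_{j=1}^JD^{J-j}\lambda_j\le6k^{-2}J^{1/2}+ne^{-k^2/(16n)}\le Cn^{-13/10}.$$
Also, by (14) and the bound $D_i(y,z)\le Cz/i$,
$$\sum_{J/2<j\le J}|D^{J-j}\xi_j|\le Cn^{-7/5}\sum_{i=0}^{J}\frac1{i+1}\le Cn^{-13/10}.$$
Now iterate (13). As $w_0=0$ on $[0,\infty)$, we obtain, uniformly in $y\ge0$,
$$n^{3/2}w_J(y)=\sum_{1\le j\le J/2}\int_0^\infty n^{3/2}D_{J-j}(y,z)\,\xi_j(z)\,dz+O(n^{1/5}).\tag{15}$$

**Step 4: dominated convergence.** Fix $j,y,z$ and let $n\to\infty$. In (10), $\theta\to1$ and $\sigma_j(y)\to e^{-\beta y}$. By induction and bounded convergence, $w_j\to\bar w_j$ and $v_j\to G\bar w_{j-1}$ pointwise, where
$$\bar w_0(y)=e^{\beta y}1_{\{y<0\}},\qquad\bar w_j(y)=g\bigl(e^{-\beta y}G\bar w_{j-1}(y)\bigr)\,G\bar w_{j-1}(y).\tag{16}$$
Hence $\xi_j\to\bar\xi_j:=\bar w_j-D\bar w_{j-1}$. These limits do not depend on $u$, and they inherit the bounds (11), (12) and (14).

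Take any sequence $y_n\in(0,n^{0.49}]$. By (3), the ratio $n^{3/2}D_{J-j}(y_n,z)/y_n$ tends to $4z/\sqrt\pi$ for fixed $j$ and $z$. By (4), it is at most $Cz$ for all $j\le J/2$. In view of (14), dominated convergence applies. So the sum in (15), evaluated at $y_n$ and divided by $y_n$, tends to $4\alpha/\sqrt\pi$, where
$$\alpha=\sum_{j\ge1}\int_0^\infty z\,\bar\xi_j(z)\,dz$$
is an absolutely convergent series. Since the sequence $y_n$ was arbitrary, the convergence is uniform on $(0,n^{0.49}]$. This proves the stated estimate.

**Step 5: $\alpha>0$.** Let $\alpha_j=\int_0^\infty z\,\bar w_j(z)\,dz$, so that $\alpha_0=0$ and $\alpha_1>0$. By (4) and symmetry, $\int_0^\infty z\,D\bar w_{j-1}(z)\,dz=\alpha_{j-1}$. The series for $\alpha$ therefore telescopes, and $\alpha=\lim_j\alpha_j$.

By (12), the argument of $g$ in (16) is at most $Cj^{-7/5}$ for $y\ge0$. Since $G\ge D$,
$$\alpha_j\ge\max\bigl(1/b,\ 1-Cj^{-7/5}\bigr)\,\alpha_{j-1}.$$
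The infinite product of these factors is positive, so $\alpha>0$. ∎

## 6. Proofs of the theorems

Set $C_\star=4\alpha/\sqrt{\pi\gamma}$. In this section constants may also depend on $u$.

**Proof of Theorem 2.** Work under $P_r$ with $r=\sqrt t$, and let $Z(t)=Z$. Lemmas 4 and 5 give the first two assertions. For the third, keep the notation of Section 5. By the branching property,
$$P_r(M_n\le m\mid\mathcal F_k)=\prod_{|x|=k}\bigl(1-p_J(R_x)\bigr).\tag{17}$$

Let $a=\gamma n-m=\gamma^{-1}\log n-u$, which is positive for large $n$. For $|x|=k$ we have $R_x=r_J(V_x-a)$. Since $e^{\beta a}=n^2e^{-\beta u}$, (9) reads
$$p_J(R_x)=\sqrt{n/m}\;e^{-\beta u}\,\omega_x\;n^{3/2}w_J(V_x-a).$$
When $V_x\le n^{0.49}$, apply Proposition 6, noting that $n/m\to1/\gamma$ and $a=O(\log n)$. Otherwise use $w_J\le1$ and $V_x\le\gamma k$. Summing over $x$ gives
$$\Bigl|\sum_{|x|=k}p_J(R_x)-C_\star e^{-\beta u}Z_k\Bigr|\le o(1)\,Z_k+Cn^{1/5}W_k+Cn^{3/2}\sum_{|x|=k}\omega_x1\{V_x>n^{0.49}\}.$$
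The first two terms tend to $0$ in probability by Lemma 4, because $n^{1/5}=O(k^{2/9})$. By (7), the third has mean at most
$$C\omega_\varrho\, n^{3/2}P(S_k>n^{0.49})\le C\omega_\varrho\, n^{3/2}e^{-n^{0.08}}\longrightarrow0.$$
Hence $\sum_{|x|=k}p_J(R_x)\to C_\star e^{-\beta u}Z$ in probability.

The largest summand tends to $0$ in probability. Indeed, if $V_x\ge a$, then $p_J(R_x)\le J^{-1/2}$ by (9) and (11). If $V_x<a$, then $p_J(R_x)\le Cn^{1/5}W_k$ by Proposition 6.

So the product in (17) tends to $\exp(-C_\star Ze^{-\beta u})$ in probability. Taking expectations completes the proof. ∎

**Proof of Theorem 1.** Start the walk at a child $o$ of $\varrho$ and stop it when it hits $\varrho$. The time it spends at $o$ is the first point of the Poisson process $(o,\varrho)$, which is a standard exponential. Below $o$, the recursion of Section 2 applies. So on the subtree rooted at $o$, the field $\sqrt\ell$ is the chain $R$ under
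$$\mathbf P=\int_0^\infty e^{-t}P_{\sqrt t}\,dt,$$
and the leaves form generation $n-1$. Up to a null set, the walk reaches the leaves exactly on the event $H_{n-1}$.

Apply the strong Markov property at the first visit to the leaves, and use the symmetry of the tree. This shows that the unordered collection of positive values of $\sqrt\ell$ on $\mathbb L_n$ under $P^{x_n}$ has the same law as the collection of positive $R_x$, $|x|=n-1$, under $\mathbf P(\,\cdot\mid H_{n-1})$.

Now $m_n=m_{n-1}+\gamma+o(1)$ and $e^{-\beta\gamma}=b^{-2}$. The $o(1)$ is harmless because the limit in Theorem 2 is continuous in $u$. By Theorem 2, Lemma 5 and bounded convergence,
$$P^{x_n}\Bigl(\max_{\mathbb L_n}\sqrt\ell>m_n+u\Bigr)=\frac{\mathbf P(M_{n-1}>m_n+u)}{\mathbf P(H_{n-1})}\longrightarrow\frac{\mathbf E\bigl[1-\exp(-C_\star b^{-2}Ze^{-\beta u})\bigr]}{\mathbf P(Z>0)}.$$
This is the claimed limit, with $\mathcal Z$ distributed as $C_\star b^{-2}Z$ under $\mathbf P(\,\cdot\mid Z>0)$. In particular, $0<\mathcal Z<\infty$ almost surely. The Gumbel form follows from
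$$(m_n+u)^2=n^2\log b-2n\log n+\beta un+o(n).$$

Finally, under the same identification, $Z_n[\ell]$ becomes
$$b^{-2}\sum_{|x|=n-1}\omega_x(V_x+\gamma)^+=b^{-2}Z_{n-1}+O(W_{n-1}).$$
By Lemma 4, this tends to $b^{-2}Z$ in $\mathbf P$-probability. By Lemma 5, $\mathbf P(\,\cdot\mid H_{n-1})\to\mathbf P(\,\cdot\mid Z>0)$ in total variation. Hence $C_\star Z_n[\ell]\to\mathcal Z$ in law. ∎

**Remark (the constant).** Let $h$ be the branching random walk on the $b$-ary tree with $N(0,1/2)$ steps. The recursion (16) says that $e^{-\beta y}\bar w_j(y)=P(\max_{|x|=j}h_x>\gamma j+y)$. Therefore
$$C_\star=\frac4{\sqrt\pi\,(\log b)^{1/4}}\,\lim_{j\to\infty}\int_0^\infty y\,e^{\beta y}\,P\Bigl(\max_{|x|=j}h_x>\gamma j+y\Bigr)dy.$$
By (11) and (12), the integral may be restricted to $[j^{2/5},j]$. So $C_\star$ agrees with the constant found by Abe [1, Corollary 1.3] in the regime $cn\log n\le t=o(n^2)$.
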